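\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,booktabs,mathtools,amssymb,amsthm,enumitem,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\N}[1]{\mathbf{#1}}

\title{Disproving Winkler's conjecture with four tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Winkler conjectured in 1984 that one can always add a curve to a simple Venn diagram and obtain a simple Venn diagram again.
Brenner, Kleist, M\"utze, Rieck and Verciani refuted this for every number $n\geq 6$ of curves, by finding a diagram with six curves by computer and then enlarging it inductively.
We give a short proof of their theorem that uses no computer and treats all $n\geq 6$ alike.
We take Venn's classical diagram and replace its last curve by a periodic pattern of four wires.
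The dual graph of the result has no perfect matching.
\end{abstract}

\maketitle

\section{Introduction}

The familiar picture of three overlapping circles displays all the ways in which an element can belong to three sets.
Venn~\cite{Ven80} observed that such pictures exist for any number of sets, if curves other than circles are allowed.
An \emph{$n$-Venn diagram} consists of $n$ simple closed curves in the plane, with finitely many intersection points, that cut the plane into $2^n$ regions, such that each subset of the curves is the set of curves enclosing exactly one region.
It is \emph{simple} if every intersection point is a crossing of exactly two curves.
For background we refer to the survey~\cite{RW05}.

\subsection{Winkler's conjecture}

A curve \emph{extends} a simple $n$-Venn diagram if adding it gives a simple $(n+1)$-Venn diagram.
Winkler~\cite{Win84} proposed the following.

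\begin{conjecture}
\label{conj:winkler}
For every simple Venn diagram there is a curve that extends it.
\end{conjecture}

The analogous statement for diagrams that need not be simple is a theorem of Chilakamarri, Hamburger and Pippert~\cite{CHP96}.
Conjecture~\ref{conj:winkler} itself stood for four decades, until it was disproved by Brenner, Kleist, M\"utze, Rieck and Verciani~\cite{BKMRV}.

\subsubsection{Translation to a matching problem}
\label{sec:dual}

The \emph{dual graph} of a diagram has the regions as vertices, and two regions are neighbors if they share a segment of a curve.
As in~\cite{BKMRV}, the dual graph of a simple $n$-Venn diagram is called an \emph{$n$-Venn quadrangulation}.

For $n\geq 2$, a simple $n$-Venn diagram is a connected 4-regular plane graph with $2^n$ faces, so by Euler's formula it has $2^n-2$ crossings.
An extending curve therefore adds $2^n$ crossings, which cut it into $2^n$ arcs.
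Since it must meet every region, it passes through every region exactly once.
It thus traces a Hamilton cycle in the dual graph, and alternate edges of this cycle form a perfect matching.

\subsubsection{The counterexamples}

We give a new proof of the main result of~\cite{BKMRV}.

\begin{theorem}[{\cite[Thm.~2]{BKMRV}}]
\label{thm:main}
For each $n\geq 6$, some $n$-Venn quadrangulation has no perfect matching.
Consequently, it has no Hamilton cycle, and no curve extends the corresponding simple $n$-Venn diagram.
\end{theorem}

The proof in~\cite{BKMRV}, which is the only earlier one we know of, starts from a plane graph on 64~vertices, taken from a computer census of all $3\,430\,404$ simple 6-Venn diagrams.
It passes from $n$ to $n+1$ by slitting two copies of the graph along a subgraph called a ladder and gluing them together.
One has to check that this preserves the conditions that characterize Venn quadrangulations, and that it leaves a new ladder disjoint from the obstruction to a perfect matching.

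Our construction is direct.
We take Venn's diagram with $n-3$ curves, thicken its last curve to an annulus, and fill the annulus by repeating the four tiles in Figure~\ref{fig:tiles}.
The result is a Venn diagram because each tile shows each of the 16 combinations of its four wires once, and an obstruction is visible in the first three tiles.
No separate base case, ladder, or characterization of the dual graphs is needed.
A finite check remains, but it concerns only four wires and can be read off from Table~\ref{tab:tiles}.

The kind of obstruction we use, namely 12 regions with only 11 neighbors, is due to~\cite{BKMRV}.
We found the tiles by hand, working outwards from a configuration with these two sizes.
For $n=6$, our diagram must be one of the 17 in their census whose dual graph has no perfect matching.
Replacing a curve by several interwoven wires generalizes Venn's own construction, and the description of wires by words is the usual one for wire diagrams and tangles.
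We do not reprove the other results of~\cite{BKMRV}, on monotone diagrams, non-simple diagrams and enumeration.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.67cm,y=-0.25cm,line join=round]
\draw[gray] (0,-10.5) rectangle (21.5,10.5);
\foreach \t in {6,10,16} {\draw[gray] (\t,-10.5)--(\t,10.5);}
\foreach \t/\s in {3/A,8/B,13/C,18.75/D} {\node at (\t,-11.8) {$\s$};}
\foreach \t/\s in {-3/a,-1/b,1/c,3/d} {\node[left] at (0,\t) {$\s$};}
% wire a
\draw[thick,orange] (0,-3)--(1,-3)--(2,-7)--(8,-7)--(9,-5)--(12,-5)--(13.5,1)
 --(13,3)--(12,5)--(11,5)--(10,3)--(7,3)--(6,-1)--(5,-3)--(4,-3)--(1.5,2)
 --(2,5)--(6,5)--(7,9)--(12,9)--(15,3)--(18,3)--(19.5,-3)--(21.5,-3);
% wire b
\draw[thick] (0,-1)--(2,3)--(3,3)--(6,-3)--(7,-1)--(10,-1)--(11,1)--(15,1)
 --(16,-1)--(16.5,-3)--(17,-3)--(18.5,3)--(20,3)--(21,-1)--(21.5,-1);
% wire c
\draw[thick,green!60!black] (0,1)--(2,-3)--(3,-3)--(7,5)--(10,5)--(11,3)--(12,3)
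 --(12.5,1)--(12,-1)--(11,-3)--(8,-3)--(7,-5)--(6.5,-7)--(7,-9)--(9,-9)--(10,-7)
 --(12,-7)--(16,1)--(16.5,1)--(17.5,-3)--(19,-3)--(20.5,3)--(21,3)--(21.5,1);
% wire d
\draw[thick,violet] (0,3)--(1,3)--(2,7)--(12,7)--(14,3)--(14.5,1)--(14,-1)
 --(13,-3)--(12,-3)--(10,1)--(6,1)--(5,3)--(4,3)--(1.5,-2)--(2,-5)--(6,-5)
 --(7,-3)--(10,-9)--(12,-9)--(15,-3)--(16,-3)--(17,1)--(17.5,1)--(18,-1)
 --(18.5,-1)--(19,1)--(19.5,1)--(20,-1)--(20.5,-1)--(21.5,3);
\foreach \t/\s in {2.5/-1.8,2.5/1.8,4.5/-1.8,4.5/1.8,5.82/-2,5.82/2,
 6.16/0.35,8.5/2,10.18/0,10.18/4,11.5/-0.2,11.7/4}
 {\node[circle,fill=red,inner sep=1.1pt] at (\t,\s) {};}
\foreach \t/\s in {1.4/0,3.5/0,5.4/0,3.5/-4,3.5/4,8.5/0,8.5/4,
 11/2,10.5/-1.8,11/6,12.4/-1.4}
 {\node[rectangle,fill=blue,inner sep=1.5pt] at (\t,\s) {};}
\end{tikzpicture}
\caption{The four tiles.
The 12 cells with a red dot have only 11 neighbors, marked by blue squares.
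The vertical sides of the tiles become parts of the other $n-4$ curves.}
\label{fig:tiles}
\end{figure}

\section{Proof of Theorem~\ref{thm:main}}

Our first lemma is the classical construction going back to Venn~\cite{Ven80}; see also~\cite{Win84,RW05}.
We include the proof for completeness.

\begin{lemma}
\label{lem:venn}
For every $m\geq 2$, there is a simple $m$-Venn diagram~$V$ and a curve~$\Gamma$ that extends it.
\end{lemma}

\begin{proof}
For $m=2$, take the usual three circles.
Given $V$ and~$\Gamma$, draw a curve~$\Gamma'$ closely alongside~$\Gamma$ that switches sides once on each of the $2^m$ arcs into which $V$ cuts~$\Gamma$.
It closes up because $2^m$ is even.
It passes once through both halves of every region of~$V$, so it extends $V\cup\{\Gamma\}$.
\end{proof}

A \emph{tile} is a rectangle containing pieces of four \emph{wires} $a,b,c,d$, which cut it into \emph{cells}.
To describe a tile, we sweep a vertical line across it from left to right, and record the wires on this line, from top to bottom, as a word.
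The word changes by \emph{moves}, which replace a subword according to one of the rules
\[
xy\to yx,\qquad x\to yxy,\qquad yxy\to x,
\]
where $x$ and $y$ are distinct letters.
Each move is drawn as a single crossing of $x$ and~$y$.
In the first move the two wires trade places.
In the second and third, a piece of~$y$ shaped like~$\subset$ or~$\supset$, respectively, crosses~$x$.
So every sequence of moves describes a drawing in the plane in which no wire crosses itself.
Table~\ref{tab:tiles} defines four tiles $A,B,C,D$ in this way.
The last word of each tile is the first word of the next one, cyclically, so the tiles fit together in this order.

\begin{table}[t]
\caption{The tiles $A,B,C,D$.
Moves applied to the bracketed subwords give the next row.
Each word is followed by the labels of its gaps, omitting the initial~0 and the final~15.
A label is bold where its cell first appears.}
\label{tab:tiles}
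\footnotesize
\[
\begin{array}[t]{rll}
\toprule
\multicolumn{3}{c}{\text{Tile }A}\\ \midrule
0 & a[bc]d        & \N{1},\N{3},\N{7}\\
1 & a[c][b]d      & 1,\N{5},7\\
2 & adc[da]bad    & 1,\N{9},\N{13},5,\N{4},\N{6},7\\
3 & ad[ca][db]ad  & 1,9,13,\N{12},4,6,7\\
4 & ada[cb]dad    & 1,9,\N{8},12,\N{14},6,7\\
5 & ad[ab][cd]ad  & 1,9,8,\N{10},14,6,7\\
6 & adbadcad      & 1,9,\N{11},10,\N{2},6,7\\
\midrule
\multicolumn{3}{c}{\text{Tile }B}\\ \midrule
6 & [a]db[ad]c[ad] & \N{1},\N{9},\N{11},\N{10},\N{2},\N{6},\N{7}\\
7 & ca[cd]bdacda   & \N{4},\N{5},1,9,11,\N{3},2,6,\N{14}\\
8 & c[ad]cbdacda   & 4,5,\N{13},9,11,3,2,6,14\\
9 & [cd]acbdacda   & 4,\N{12},13,9,11,3,2,6,14\\
10 & dcacbdacda    & \N{8},12,13,9,11,3,2,6,14\\
\bottomrule
\end{array}
\qquad
\begin{array}[t]{rll}
\toprule
\multicolumn{3}{c}{\text{Tile }C}\\ \midrule
10 & dcac[bd][ac]da & \N{8},\N{12},\N{13},\N{9},\N{11},\N{3},\N{2},\N{6},\N{14}\\
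11 & dca[cd]bcada   & 8,12,13,9,\N{1},3,\N{7},6,14\\
12 & dc[ad][cbc]ada & 8,12,13,\N{5},1,3,7,6,14\\
13 & dcd[aba]da     & 8,12,\N{4},5,7,6,14\\
14 & dc[dbd]a       & 8,12,4,6,14\\
15 & d[cb]a         & 8,12,14\\
16 & dbca           & 8,\N{10},14\\
\midrule
\multicolumn{3}{c}{\text{Tile }D}\\ \midrule
16 & [db]ca & \N{8},\N{10},\N{14}\\
17 & b[dc]a & \N{2},10,14\\
18 & [bc]da & 2,\N{6},14\\
19 & c[bd]a & \N{4},6,14\\
20 & cd[ba] & 4,\N{12},14\\
21 & c[da]b & 4,12,\N{13}\\
22 & [ca]db & 4,\N{5},13\\
23 & a[cd]b & \N{1},5,13\\
24 & ad[cb] & 1,\N{9},13\\
25 & a[db]c & 1,9,\N{11}\\
26 & ab[dc] & 1,\N{3},11\\
27 & abcd   & 1,3,\N{7}\\
\bottomrule
\end{array}
\]
\end{table}

A word has a \emph{gap} between any two consecutive letters, and one at each end.
Give $a,b,c,d$ the values $1,2,4,8$, and \emph{label} each gap by the bitwise exclusive-or of the letters before it.
A move ends the gaps strictly inside the old subword and starts those strictly inside the new one.
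All other gaps continue, without splitting or merging.
They keep their labels, since a move preserves the parity of the number of occurrences of each letter in the subword.
Hence a tile has exactly one cell for each gap of its first word and one for each gap started by a move, and every cell has a well-defined label.
The top cell has label~0, the bottom cell has label~15, and crossing a wire flips the corresponding bit.

We write $A_i$ for the cell of~$A$ with label~$i$, and similarly for the other tiles.
This notation is justified by part~(i) of the next lemma.

\begin{lemma}
\label{lem:tiles}
The strip obtained by placing $A,B,C,D$ side by side has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item In each tile, each of the labels $0,1,\ldots,15$ belongs to exactly one cell.
\item Each wire is a single arc from the left side of the strip to the right side.
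\item There are 12 cells that do not touch the boundary of the strip and together have only 11 neighboring cells.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cells other than the top and bottom one are the bold entries in Table~\ref{tab:tiles}.
In each tile, these are $1,\ldots,14$ in some order.

(ii) The letter~$b$ occurs once in every word, so the claim holds for~$b$.
Each other letter gains two occurrences in exactly one move, and loses two in exactly one later move.
In between, its wire consists of three strands, which keep their vertical order.
Two of them are joined on the left and two on the right, and it suffices to see that these pairs differ, as the wire then forms a single zigzag.
For~$a$, the lower two strands are joined on the left (row~2) and the upper two on the right (row~13).
For $c$ and~$d$, the upper two are joined on the left (rows 7 and~2, respectively) and the lower two on the right (rows 12 and~14).

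(iii) The neighbors of a cell within its tile are the cells next to it in some row.
If the cell occurs in the first or last row of its tile, then it also borders the cell with the same label in the previous or next tile, respectively.
This gives the following complete lists of neighbors.
\[
\begin{array}{lll@{\qquad\qquad}lll}
\text{cell}&\text{rows}&\text{neighbors}&\text{cell}&\text{rows}&\text{neighbors}\\ \midrule
A_{13} & 2,3 & A_5,\ A_9,\ A_{12}    & B_{10} & 6        & A_{10},\ B_2,\ B_{11}\\
A_{4}  & 2,3 & A_5,\ A_6,\ A_{12}    & B_{3}  & 7,8,9,10 & B_2,\ B_{11},\ C_3\\
A_{8}  & 4,5 & A_9,\ A_{10},\ A_{12} & C_{11} & 10       & B_{11},\ C_3,\ C_9\\
A_{14} & 4,5 & A_6,\ A_{10},\ A_{12} & C_{2}  & 10       & B_2,\ C_3,\ C_6\\
A_{11} & 6   & A_9,\ A_{10},\ B_{11} & C_{1}  & 11,12    & C_3,\ C_5,\ C_9\\
A_{2}  & 6   & A_6,\ A_{10},\ B_2    & C_{7}  & 11,12,13 & C_3,\ C_5,\ C_6
\end{array}
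\]
None of these 12 cells has label 0 or~15 or occurs in row 0 or~27, so none touches the boundary of the strip.
Their neighbors are the 11 cells
\[
A_5,\ A_6,\ A_9,\ A_{10},\ A_{12},\ B_2,\ B_{11},\ C_3,\ C_5,\ C_6,\ C_9. \qedhere
\]
\end{proof}

It remains to lay the tiles along~$\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m:=n-4\geq 2$, and take $V$ and~$\Gamma$ from Lemma~\ref{lem:venn}.
By Section~\ref{sec:dual}, the curve~$\Gamma$ passes through each region of~$V$ exactly once.
Thicken $\Gamma$ to a thin annulus, which the curves of~$V$ cut into $2^m$ rectangles.
Each region of~$V$ then consists of one rectangle and two connected pieces, attached to the rectangle along the outer and the inner boundary of the annulus, respectively.

Erase~$\Gamma$, and fill the rectangles in cyclic order with the tiles $A,B,C,D,A,B,C,D,\ldots$, with their top sides on the outer boundary and with matching wire ends.
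This is possible because $4$ divides~$2^m$.
By Lemma~\ref{lem:tiles}~(ii), the wires form four simple closed curves.
Together with~$V$ we have $n$ curves, and every intersection point is a crossing of exactly two of them.

Consider a region of~$V$.
Its two pieces outside the annulus merely enlarge the top and the bottom cell of its tile.
The top cell lies outside all four new curves, so the label of a cell records which of them enclose it.
By Lemma~\ref{lem:tiles}~(i), the region is therefore cut into exactly 16 regions, one for each subset of the new curves.
As this holds for every region of~$V$, the $n$ curves form a simple $n$-Venn diagram.

In any one copy of the strip, the cells from Lemma~\ref{lem:tiles}~(iii) are 12 regions of this diagram with only 11 neighbors in total.
No matching of the dual graph covers all 12 of them, so there is no perfect matching.
By Section~\ref{sec:dual}, there is no Hamilton cycle and no extending curve either.
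\end{proof}

We remark that Euler's formula explains the numbers 12 and~11.
A triangulated $\ell$-gon with $k$ interior vertices has $\ell+k$ vertices and $\ell+2k-2$ triangles, so the triangles outnumber the vertices as soon as $k\geq 3$.
The 12 triples of neighbors listed above are the triangles of a triangulated octagon with the three interior vertices $A_{12}$, $A_{10}$ and~$C_3$.

\section{Open questions}

Our diagram contains $2^{n-6}$ copies of the strip, so every matching of its dual graph misses a constant fraction of the vertices.
How large can this fraction be for $n$-Venn quadrangulations as $n$ grows?

It is also shown in~\cite{BKMRV}, starting from an example found with a SAT solver, that for $n\geq 7$ there are counterexamples that can be drawn with convex curves.
Do such examples arise from a similarly small set of tiles that use only the move $xy\to yx$, perhaps with five wires?

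\end{document}
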